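# Convergence away from singular sets under a lower Ricci bound: a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that complete manifolds with a uniform lower Ricci bound converge, on compact sets only, to a possibly incomplete Riemannian manifold $U$. We prove that they converge to the metric completion of $U$ in the pointed measured Gromov–Hausdorff sense if and only if Stokes' formula holds for Lipschitz functions on $U$. As a consequence, the diameter, area, volume and orientability hypotheses can all be deleted from the main theorem of Lakzian and Sormani. Their hypothesis of uniform convergence from below can be replaced by an integrability condition on the limit tensor, and we show that this condition is sharp.

## 1. Introduction

Throughout, $n\ge2$ and $\kappa\ge 0$. Manifolds are connected and have no boundary. If $U$ carries a continuous Riemannian metric $g$, we write $d$ for its length distance, $B_d(x,r)$ for its balls and $\overline U$ for its metric completion. The measure $\operatorname{vol}_g$ is extended by zero to $\overline U$.

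### 1.1 Previous results

Let $g_i$ be metrics on a closed oriented manifold $M^n$ with $\operatorname{Ric}_{g_i}\ge-(n-1)\kappa$. Suppose they converge smoothly to a metric $g$ on compact subsets of $U=M\setminus S$. Lakzian and Sormani [LS, Theorem 1.2] proved that $(M,g_i)\to\overline U$ in the Gromov–Hausdorff sense under the following hypotheses, where $W_j$ is a connected precompact exhaustion of $U$:

- **(H1)** $S$ is a submanifold of codimension two.
- **(H2)** $g_i\ge(1-\delta_i)^2g$ on $U$, with $\delta_i\to0$.
- **(H3)** $\operatorname{diam}(M,g_i)\le D_0$.
- **(H4)** $\operatorname{vol}_{g_i}(\partial W_j)\le A_0$.
- **(H5)** $\operatorname{vol}_{g_i}(M\setminus W_j)\le V_j$, with $V_j\to0$.

They ask whether (H4) is needed [LS, Remark 3.15]. Their Theorem 6.10 replaces (H1) and (H2) by a direct assumption on the distance functions of the sequence. Lakzian [La, Theorem 1.3] relaxed (H1) to $\mathcal H^{n-1}(S)=0$ and kept (H3)–(H5).

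Lakzian's statement, like the original statement in [LS], omits (H2). That hypothesis was added in the erratum to [LS], after Allen found a counterexample to the curvature-free companion theorem. Allen's example has no lower Ricci bound, so it does not decide whether (H2) can be omitted here.

For a smooth closed limit, Allen, Perales and Sormani [APS] obtain intrinsic flat convergence from (H2), (H3) and convergence of volume. In Kähler geometry, the Gromov–Hausdorff limit has been identified with $\overline U$ for particular families; see for example [RZ, Da].

### 1.2 New results

Fix any smooth metric $h$ on $M$, and put
$$\Lambda(x)=\max\{|v|_g:\ v\in T_xM,\ |v|_h=1\},\qquad x\in U.$$

**Theorem A.** *Let $M^n$ be closed, let $S\subset M$ be closed with $\mathcal H_h^{n-1}(S)=0$, and let $p\in U=M\setminus S$. Let $g_i$ be smooth metrics on $M$ with $\operatorname{Ric}_{g_i}\ge-(n-1)\kappa$ that converge locally uniformly on $U$ to a continuous Riemannian metric $g$. Assume that, for every $R>0$,*
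$$\operatorname{vol}_h\{x\in B_d(p,R):\Lambda(x)>t\}=o(t^{-n})\qquad\text{as }t\to\infty. \tag{$*$}$$
*Then $(M,g_i,p)$ converges to $(\overline U,d,\operatorname{vol}_g,p)$ in the pointed measured Gromov–Hausdorff sense.*

*If in addition $\Lambda\in L^q(M,h)$ for some $q>n$, or if (H3) holds, then $\overline U$ is compact and*
$$d_{GH}\big((M,g_i),\overline U\big)\to0,\qquad \operatorname{vol}_{g_i}(M)\to\operatorname{vol}_g(U).$$

Condition $(*)$ holds whenever $\Lambda\in L^n(M,h)$. Hypothesis (H2), for a single $i$ with $\delta_i<1$, already makes $\Lambda$ bounded. Hence **the Lakzian–Sormani theorem remains true when (H3), (H4), (H5) and orientability are all deleted**. This answers their question. Examples 3.7–3.9 of [LS], which concern the necessity of (H3) and (H5), have unbounded $\Lambda$ and so violate (H2).

The $o$ in $(*)$ cannot be replaced by $O$, even if (H3)–(H5) are restored.

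**Theorem B.** *For every $n\ge2$ there are mutually isometric flat metrics $g_i$ on the torus $T^n$ that converge smoothly away from one point, satisfy (H3)–(H5), and have $\operatorname{vol}_h\{\Lambda>t\}=O(t^{-n})$, but whose Gromov–Hausdorff limit is not isometric to $\overline U$.*

In particular, the statements in [LS] and [La] that simply omit (H2) are false.

Theorem A follows from a necessary and sufficient condition, in which the manifolds may be noncompact and of varying topology.

**Definition.** Pointed $n$-manifolds $(M_i,g_i,p_i)$ *converge locally* to an $n$-manifold $(U,g,p)$ if there are open sets $U_i\subset U$ and smooth embeddings $\Phi_i:U_i\to M_i$ with the following properties:

- each compact subset of $U$ lies in $U_i$ for all large $i$;
- $\Phi_i(p)=p_i$;
- $\Phi_i^*g_i\to g$ uniformly on compact sets.

Let $\widetilde U=U$ if $U$ is orientable. Otherwise let $\widetilde U$ be the orientation double cover, with the lifted metric and its own length distance. Fix an orientation of $\widetilde U$.

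**Definition.** Suppose that bounded subsets of $U$ have finite volume. We say that $(U,g)$ has the *Stokes property* if
$$\int_{\widetilde U}du_1\wedge\dots\wedge du_n=0 \tag{1}$$
for all Lipschitz functions $u_1,\dots,u_n$ on $\widetilde U$ with bounded, not necessarily compact, support.

In the language of [AK], the current of integration over $\widetilde U$ has no boundary in the completion. The finiteness of volume is automatic in our setting, by Lemma 1 below.

**Theorem C.** *Let $(M_i,g_i,p_i)$ be complete smooth $n$-manifolds with $\operatorname{Ric}_{g_i}\ge-(n-1)\kappa$ that converge locally to $(U,g,p)$, where $g$ is continuous. Write $d_i$, $B_i$, $\operatorname{vol}_i$ for distances, balls and volume in $M_i$. The following are equivalent.*

- **(a)** *$(U,g)$ has the Stokes property.*
- **(b)** *$d_i(\Phi_ix,\Phi_iy)\to d(x,y)$ for all $x,y\in U$, and $\operatorname{vol}_iB_i(p_i,R)\to\operatorname{vol}_gB_d(p,R)$ for all $R>0$.*
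- **(c)** *$(M_i,d_i,\operatorname{vol}_i,p_i)\to(\overline U,d,\operatorname{vol}_g,p)$ in the pointed measured Gromov–Hausdorff sense.*

Thus the validity of (c) depends only on $(U,g)$, and not on the sequence. For Kähler metrics, no growth condition on $g$ is needed.

**Corollary D.** *Let $M$ be a compact Kähler manifold and $S$ a proper closed analytic subset. Let $\omega_i$ be Kähler metrics with bounded cohomology classes and a uniform lower Ricci bound. If they converge locally uniformly on $U=M\setminus S$ to a Riemannian metric $g$, then (b) and (c) hold.*

### 1.3 Related methods

The implication (a)$\Rightarrow$(b) belongs to the family of Lipschitz–volume rigidity theorems. These include [LW] for Ricci limit spaces, [LPQ] for RCD and rectifiable spaces, and [BCS, DNP, Z] for maps from integral current spaces to Euclidean domains or Lipschitz manifolds. From [AK, Z] I take the idea of pushing a cycle, weighted by a Lipschitz function, forward to a BV function on $\mathbb R^n$.

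Here $\overline U$ is not known in advance to be locally compact or to satisfy a curvature bound, and $U$ is not known to be dense in the limit. The limit space is used only through bi-Hölder charts.

## 2. The limit space

### 2.1 Quoted results

Suppose that complete $n$-manifolds $(M_i,p_i)$, with $\operatorname{Ric}\ge-(n-1)\kappa$ and $\inf_i\operatorname{vol}_iB_i(p_i,1)>0$, converge to $(X,d_X)$ in the pointed Gromov–Hausdorff sense. We realize the convergence inside a proper metric space $Z$. Balls in $X$ are written $B(x,r)$, and $\mu=\mathcal H^n$ on $X$. We use the following results.

**(F1)** [CC97, Theorem 5.9] The measures $\operatorname{vol}_i$ converge to $\mu$ against $C_c(Z)$. Consequently $\mu$ inherits the Bishop–Gromov inequalities. It is locally doubling, positive on balls and zero on spheres, and $\mu(B(x,r))$ is at most the volume of an $r$-ball in the simply connected space of curvature $-\kappa$.

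**(F2)** [CC97, §6] Call a point *regular* if all its tangent cones are $\mathbb R^n$. The nonregular points form a set of Hausdorff dimension at most $n-2$.

**(F3)** [CC97, Appendix 1] If $x$ is regular and $\delta>0$, there is $r_0>0$ such that
$$d_{GH}\big(B(y,4r),B_{\mathbb R^n}(0,4r)\big)<\delta r\qquad\text{for all }y\in B(x,r_0),\ 0<r\le r_0. \tag{2}$$

**(F4)** [CJN, Theorem 7.10] For each $\epsilon>0$ there is $\delta(n,\epsilon)>0$ with the following property. Suppose a complete $n$-manifold has $\operatorname{Ric}\ge-(n-1)\delta$, and a ball of radius $4$ in it is $\delta$-close to the Euclidean ball of radius $4$ in the Gromov–Hausdorff distance. Then the concentric unit ball admits a map $b$ to $\mathbb R^n$ with
$$(1-\epsilon)\operatorname{dist}(z,z')^{1+\epsilon}\le|b(z)-b(z')|\le(1+\epsilon)\operatorname{dist}(z,z').$$

**(F5)** (Segment inequality, [CC96, Theorem 2.11].) Let $A_1,A_2\subset B_i(p_i,R)$ be open, and let $f\ge0$ be continuous. Denote by $\gamma_{xy}$ the minimizing geodesic from $x$ to $y$, which is unique for almost every pair. Then
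$$\int_{A_1\times A_2}\int_{\gamma_{xy}}f\ \le\ C(n,\kappa,R)\,(\operatorname{vol}_iA_1+\operatorname{vol}_iA_2)\int_{B_i(p_i,2R)}f.$$

### 2.2 Embedding $U$ in the limit

From here to the end of Section 4, assume the hypotheses of Theorem C.

**Lemma 1.** *Every subsequence has a further subsequence that converges to a space $X$ as above, and along which $\Phi_i$ converges locally uniformly to an injective $1$-Lipschitz map $\iota:U\to X$. For each $x\in U$ and all small $r$, the map $\iota$ sends $B_d(x,r)$ isometrically onto $B(\iota x,r)$.*

*Proof.* Fix $x\in U$ and $r>0$ such that $K=\{d(x,\cdot)\le5r\}$ is compact. On $K$, the maps $\Phi_i$ distort lengths by factors tending to $1$. So for large $i$, a curve of length at most $3r$ starting in $\Phi_i(B_d(x,r))$ cannot leave $\Phi_i(K)$. It follows that $d_i(\Phi_iy,\Phi_iz)\to d(y,z)$ uniformly for $y,z\in B_d(x,r)$. It also follows that, for $s<s'\le r$ and large $i$,
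$$B_i(\Phi_ix,s)\subset\Phi_i(B_d(x,s')). \tag{3}$$

Taking $x=p$ shows that the volumes of $B_i(p_i,1)$ are bounded below. Every curve in $U$ is compact, so $\limsup_i d_i(\Phi_ix,\Phi_iy)\le d(x,y)$ for all $x,y$. Gromov's compactness theorem and the Arzelà–Ascoli theorem now give $X$ and a $1$-Lipschitz map $\iota$ that is isometric on $B_d(x,r)$. By (3), the image of this ball is $B(\iota x,r)$.

If $y\notin B_d(x,r)$, then (3) and the injectivity of $\Phi_i$ give $d_X(\iota x,\iota y)\ge r$. So $\iota$ is injective. ∎

We identify $U$ with the open set $\iota(U)\subset X$. On $U$ we have $d_X\le d$, the two distances agree locally, and $\mu|_U=\operatorname{vol}_g$. In particular, $d$-bounded sets have finite volume.

By (F1), statement (b) is equivalent to the assertion that every limit given by Lemma 1 satisfies
$$d=d_X\ \text{ on }U\qquad\text{and}\qquad\mu(X\setminus U)=0. \tag{$\star$}$$

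**Proof that (b)$\Leftrightarrow$(c).** If $(\star)$ holds, then $U$ is dense in $X$, so $(X,\mu)=(\overline U,\operatorname{vol}_g)$. Thus (b) implies (c).

Conversely, assume (c) and let $X$ be given by Lemma 1. By uniqueness of limits, there is a pointed measure-preserving isometry $j:X\to\overline U$. Hence
$$\mu(B(p,R))=\operatorname{vol}_gB_d(p,R).$$
So the subset $B_d(p,R)$ of $B(p,R)$ has full measure and is dense. In particular $\mu(X\setminus U)=0$.

The extension $\bar\iota:\overline U\to X$ therefore maps the compact closed $R$-ball about $p$ onto the closed $R$-ball about $p$. A $1$-Lipschitz surjection of a compact metric space onto itself is an isometry [BBI, Theorem 1.6.15]. Applying this to $j\circ\bar\iota$ for every $R$ gives $d=d_X$. ∎

### 2.3 Charts and geodesics

Let $\alpha_n$ be the volume of the Euclidean unit ball, and write $|E|$ for Lebesgue measure. Put $\eta=2^{-n-4}$, and fix $\epsilon=\epsilon(n)>0$ so small that
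$$1+\epsilon-\Big(\frac{1-\epsilon}{1+\epsilon}\Big)^n\le\eta.$$

Call a ball $B=B(y,r)$ *good* if the following three conditions hold.

1. $\mu(B)\le(1+\epsilon)\alpha_nr^n$.
2. There is an injective $(1+\epsilon)$-Lipschitz map $b:B\to\mathbb R^n$ with $b(y)=0$. It is a homeomorphism onto its image, and its image contains $\Omega=\{|z|<(1-\epsilon)r\}$.
3. If $y_i\in M_i$ converge to $y$, then $B_i(y_i,r)$ is orientable for large $i$.

A Borel subset $A$ of a good ball satisfies $|b(A)|\le(1+\epsilon)^n\mu(A)$. By the choice of $\epsilon$, this gives
$$\mu(B)\ge(1-\eta)\alpha_nr^n,\qquad \mu(B\setminus A)\le\eta\,\alpha_nr^n+|\Omega\setminus b(A)|. \tag{4}$$

**Lemma 2.** *There is an open set $G\subset X$ with $\mathcal H^{n-1}(X\setminus G)=0$ and the following property. For each $x\in G$ there is $r_0>0$ such that $B(y,r)$ is good whenever $y\in B(x,r_0)$ and $r\le r_0$.*

*Proof.* Take $\delta=\delta(n,\epsilon)$ from (F4). Let $G$ be the set of points $x$ that satisfy (2) for some $r_0$. This set is open. By (F2) and (F3), its complement is $\mathcal H^{n-1}$-null. Given $x\in G$, decrease $r_0$ so that $\kappa r_0^2\le\delta$ and condition 1 holds.

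Let $y_i\to y$. For large $i$, a rescaled form of (F4) gives maps $b_i:B_i(y_i,r)\to\mathbb R^n$ with $b_i(y_i)=0$ and
$$(1-\epsilon)r^{-\epsilon}d_i(z,z')^{1+\epsilon}\le|b_i(z)-b_i(z')|\le(1+\epsilon)d_i(z,z'). \tag{5}$$
By invariance of domain, $b_i$ is an open embedding. This gives condition 3.

By (5), the preimage of a compact subset of $\Omega$ lies in a closed ball about $y_i$ whose radius is less than $r$ and independent of $i$. So the image of $b_i$ meets $\Omega$ in a nonempty set that is open and closed in $\Omega$. Hence the image contains $\Omega$.

A subsequence of the $b_i$ converges to a map $b$ on $B$ that satisfies (5) for $d_X$. The same bound on preimages shows that $b(B)\supset\Omega$. This gives condition 2. ∎

The next lemma is a variant of the almost convexity theorem in [CC00, §3].

**Lemma 3.** *Let $N\subset X$ be $\mu$-null, let $x\ne y$ be points of $X$, and let $0<s<d_X(x,y)/4$. There is a minimizing geodesic, with endpoints within distance $s$ of $x$ and $y$ respectively, that lies in $G$ and spends zero time in $N$. In particular, $G$ is connected.*

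*Proof.* For each $k\ge1$, choose an open set $O_k\supset N$ with $\mu(O_k)\le2^{-k}$. Also choose balls $B(z_{kj},r_{kj})$ covering $X\setminus G$ with $\sum_jr_{kj}^{n-1}\le2^{-k}$. The function
$$f=\sum_k\mathbf 1_{O_k}+\sum_{k,j}r_{kj}^{-1}\,\mathbf 1_{B(z_{kj},2r_{kj})}$$
is lower semicontinuous, and it is $\mu$-integrable by (F1).

If a geodesic $\gamma$ spends positive time in $N$, the first sum gives $\int_\gamma f=\infty$. If a nonconstant geodesic meets $X\setminus G$, each large $k$ contributes at least $1$ through the second sum, and again $\int_\gamma f=\infty$. So it suffices to find a geodesic with the required endpoints and $\int_\gamma f<\infty$.

Extend $f$ by $+\infty$ on $Z\setminus X$. It remains lower semicontinuous, so there are $f_m\in C_c(Z)$ with $0\le f_m\uparrow f$. For fixed $m$ and large $i$, (F1) gives
$$\int f_m\,d\operatorname{vol}_i\le\int f\,d\mu+1.$$
Take $x_i\to x$ and $y_i\to y$, and apply (F5) to $B_i(x_i,s)$ and $B_i(y_i,s)$, whose volumes are bounded below. We obtain indices $i_m\ge m$ and minimizing geodesics $\gamma_m\subset M_{i_m}$ joining these balls, with $\int_{\gamma_m}f_m\le C$ for a constant $C$ independent of $m$.

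A subsequence of the $\gamma_m$ converges to a minimizing geodesic $\gamma$ in $X$. Since $f_l\le f_m$ for $l\le m$, we have $\int_\gamma f_l\le C$ for every $l$. Monotone convergence gives $\int_\gamma f\le C$.

The last assertion follows because $G$ is open and balls in $X$ are path connected. ∎

## 3. The Stokes property implies convergence

We first observe that (1) extends to the case where all the $u_j$ are Lipschitz, and $u_1$ is bounded and vanishes outside a set of finite volume. To see this, let $\chi_R=\min\{1,(R-\operatorname{dist}(\tilde p,\cdot))_+\}$ for a base point $\tilde p\in\widetilde U$. Apply (1) to
$$\chi_Ru_1,\ \chi_{R+2}u_2,\ \dots,\ \chi_{R+2}u_n,$$
and let $R\to\infty$. The integrands are uniformly bounded and vanish almost everywhere on $\{u_1=0\}$, so dominated convergence applies.

Now assume (a). In Steps 1–4 we assume that $U$ is oriented, and we prove $(\star)$ for any limit $X$ given by Lemma 1.

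**Step 1: a BV estimate in a chart.** Let $B=B(y,r)$ be good, with chart $b=(b^1,\dots,b^n)$. Extend each $b^j$ to a $(1+\epsilon)$-Lipschitz function on $X$. Since $d_X\le d$, these functions are also $d$-Lipschitz on $U$.

Write $db^1\wedge\dots\wedge db^n=J\,d\operatorname{vol}_g$ on $U\cap B$. Define a function $\sigma$ on $\Omega$ by
$$\sigma=(\operatorname{sgn}J)\circ b^{-1}\ \text{ on }\Omega\cap b(U\cap B),\qquad\sigma=0\ \text{ elsewhere}.$$
By the area formula, $b$ maps the set where $J$ is zero or undefined to a null set. So $|\sigma|=1$ almost everywhere on $\Omega\cap b(U\cap B)$.

Let $u:U\to\mathbb R$ be bounded and $d$-Lipschitz. Put $w=\sigma\cdot(u\circ b^{-1})$, with $w=0$ outside $b(U\cap B)$. For $\phi\in C_c^\infty(\Omega)$, the function $\phi\circ b$ has compact support in $B$, so its extension by zero is Lipschitz on $X$. Hence $u\cdot(\phi\circ b)$ is an admissible first function in the extended form of (1). The area formula and (1) give
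$$
\begin{aligned}
\int_\Omega w\,\partial_1\phi\,dz&=\int_Uu\,d(\phi\circ b)\wedge db^2\wedge\dots\wedge db^n\\
&=-\int_U(\phi\circ b)\,du\wedge db^2\wedge\dots\wedge db^n.
\end{aligned}
$$
The other partial derivatives are handled in the same way. Therefore
$$\Big|\int_\Omega w\,\partial_j\phi\,dz\Big|\le C(n)\operatorname{Lip}_d(u)\,r^n\sup|\phi|,\qquad j=1,\dots,n. \tag{6}$$

**Step 2: $U$ has full measure.** Taking $u=1$ in (6) shows that $\sigma$ is almost everywhere constant.

Let $Y$ be the closure of $U$ in $X$, and suppose that the centre $y$ of $B$ lies in $Y$. Then $\Omega\cap b(U\cap B)$ is open and nonempty. So the constant is $\pm1$, and
$$|\Omega\setminus b(U\cap B)|=0. \tag{7}$$
It follows that $U$ is dense in the neighbourhood $b^{-1}(\Omega)$ of $y$.

Thus $G\cap Y$ is open and closed in $G$. It is nonempty because $G$ is dense in $X$. Since $G$ is connected, $G\subset Y$, and so $Y=X$.

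Hence (7) holds for every good ball. By (4),
$$\mu(B\setminus U)\le\eta\,\alpha_nr^n\le\tfrac12\mu(B).$$
So $X\setminus U$ has no density point in $G$. The Lebesgue density theorem for the locally doubling measure $\mu$ gives $\mu(X\setminus U)=0$.

**Step 3: $d$-Lipschitz functions are locally $d_X$-Lipschitz on $G$.** Let $u$ be bounded and $1$-Lipschitz for $d$, and let $B=B(y,r)$ be good. By Step 2, $w=\pm u\circ b^{-1}$ almost everywhere, with a fixed sign. By (6) and the Poincaré inequality for BV functions on $\Omega$, there is a constant $c(y,r)$ such that
$$\int_\Omega|u\circ b^{-1}-c(y,r)|\,dz\le C(n)r^{n+1}.$$
Define
$$A(y,r)=\{z\in U\cap B:\ |u(z)-c(y,r)|\le Lr\}.$$
By Chebyshev's inequality, we can choose $L=L(n)$ so that $|\Omega\setminus b(A(y,r))|\le\eta\,\alpha_nr^n$. Then (4) gives
$$\mu(B\setminus A(y,r))\le2\eta\,\alpha_nr^n. \tag{8}$$

Suppose that $B(y',r/2)\subset B(y,r)$ and that both balls are good. The smaller ball has measure at least $(1-\eta)2^{-n}\alpha_nr^n$, which exceeds $4\eta\,\alpha_nr^n$. By (8), the sets $A(y,r)$ and $A(y',r/2)$ intersect. Hence
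$$|c(y,r)-c(y',r/2)|\le2Lr. \tag{9}$$

Now fix $x\in G$, with $r_0$ as in Lemma 2. Let $y\in U\cap B(x,r_0)$. Since $A(y,r)$ is nonempty and $d=d_X$ near $y$, we have $c(y,r)\to u(y)$ as $r\to0$. Summing (9) over the radii $2^{-k}r$ gives
$$|c(y,r)-u(y)|\le4Lr\qquad\text{for }r\le r_0.$$

For distinct $y,y'\in U\cap B(x,r_0/4)$, put $r=d_X(y,y')$. Then $B(y',r)\subset B(y,2r)$, and so
$$|u(y)-u(y')|\le|u(y)-c(y,2r)|+|c(y,2r)-c(y',r)|+|c(y',r)-u(y')|\le16Lr.$$
Since $U$ is dense, $u|_{U\cap G}$ extends to a locally $d_X$-Lipschitz function $\bar u$ on $G$.

**Step 4: the Lipschitz constant is $1$.** Let $x\neq y$ be points of $U$. Choose $s$ so small that the balls of radius $2s$ about $x$ and $y$ are as in Lemma 1. Let $\gamma$ be the unit speed geodesic given by Lemma 3 with $N=X\setminus U$.

Because $\gamma$ lies in $G$, the function $\bar u\circ\gamma$ is Lipschitz. For almost every $t$ the point $\gamma(t)$ lies in $U$, where $d$ and $d_X$ agree locally. So $|(\bar u\circ\gamma)'|\le1$ almost everywhere. It follows that
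$$|u(x)-u(y)|\le d_X(x,y)+4s.$$
Let $s\to0$ and take $u=\min\{d(x,\cdot),d(x,y)\}$. This gives $d(x,y)\le d_X(x,y)$, which completes the proof of $(\star)$.

**Step 5: nonorientable $U$.** For large $i$, the set $U_i$ contains an orientation-reversing loop, so $M_i$ is nonorientable. The maps $\Phi_i$ lift canonically to the orientation covers, and $\widetilde M_i$ converges locally to $\widetilde U$. Steps 1–4 give $(\star)$ for the covers.

The distance between two points of $M_i$, or of $U$, is the minimum of the distances between their lifts. So the first part of (b) follows. The volume of a ball is half the volume of the union of the balls of the same radius about the two lifts of its centre. So the second part follows from (F1) and $(\star)$ for the covers.

This proves (a)$\Rightarrow$(b). ∎

## 4. Convergence implies the Stokes property

Assume (b), and fix a limit $X$ satisfying $(\star)$. Let $\pi:\widetilde U\to U$ be the covering map. Let $u_1,\dots,u_n$ be Lipschitz on $\widetilde U$ with bounded support, and choose a compact set $K\subset X$ containing $\pi(\operatorname{supp}u_1)$.

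For a Lipschitz function $\zeta$ on $X$, put
$$I(\zeta)=\int_{\widetilde U}d\big((\zeta\circ\pi)u_1\big)\wedge du_2\wedge\dots\wedge du_n.$$
The functional $I$ is linear, depends only on $\zeta|_K$, and satisfies
$$|I(\zeta)|\le C\int_U(|\zeta|+|d\zeta|)\,d\operatorname{vol}_g.$$
We must show that $I(1)=0$.

**Localization.** Given $0<\tau<1$, cover the compact set $K\setminus G$ by finitely many balls $B(z_j,r_j)$ with $\sum_jr_j^{n-1}<\tau$. Put
$$\zeta_0=\max_j\,\min\{1,(2-d_X(z_j,\cdot)/r_j)_+\},$$
with $\zeta_0=0$ if $K\subset G$. By (F1), $|I(\zeta_0)|\le C\tau$.

By a Lipschitz partition of unity, $1-\zeta_0$ agrees on $K$ with a finite sum of Lipschitz functions $\zeta$, each compactly supported in a ball $B(x,r)$ for which $B(x,4r)$ is good. Since $\tau$ is arbitrary, it suffices to prove $I(\zeta)=0$ for such a function $\zeta$.

**Orientation.** By $(\star)$, any two points of $U\cap B(x,r)$ are joined by curves in $U\cap B(x,3r)$ whose lengths approach their $d_X$-distance. So $U\cap B(x,r)$ lies in a single component $V$ of $U\cap B(x,3r)$.

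Take $x_i\to x$. For large $i$, the ball $B_i(x_i,4r)$ is orientable and contains the image under $\Phi_i$ of any given compact subset of $V$. Hence $V$ is orientable, and $\pi$ is trivial over $V$.

Fix one sheet over $V$ and identify it with $V$. This orients $V$. Orient $B_i(x_i,4r)$ so that $\Phi_i$ preserves orientation at one fixed point of $V$. Since $V$ is connected, $\Phi_i$ then preserves orientation on each compact subset of $V$ for large $i$.

**Passage to the limit.** By the curves above, the functions $u_j$ on this sheet are $d_X$-Lipschitz on $U\cap B(x,r)$. Extend them from that set to Lipschitz functions on $Z$. Extend $\zeta$ to a Lipschitz function compactly supported in $B_Z(x,r)$.

The expression $d(\zeta u_1)\wedge du_2\wedge\dots\wedge du_n$ now defines uniformly bounded $n$-forms $\beta_i$ on $M_i$ and $\beta$ on $V$. The chosen sheet contributes $\int_V\beta$ to $I(\zeta)$. By Stokes' theorem in $B_i(x_i,4r)$, we have $\int\beta_i=0$ for large $i$.

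Let $\chi\in C_c(V)$ with $0\le\chi\le1$, and let $\chi_i=\chi\circ\Phi_i^{-1}$, extended by zero. Jacobian determinants are weakly continuous under locally uniform convergence with locally bounded Lipschitz constants. Therefore
$$\int\chi_i\beta_i=\int_V\chi\,\Phi_i^*\beta_i\longrightarrow\int_V\chi\beta.$$

Choose $\xi\in C_c(B_Z(x,r))$ with $0\le\xi\le1$ and $\xi=1$ on $\operatorname{supp}\zeta$. By (F1), and because $V$ has full measure in $B(x,r)$,
$$\Big|\int(1-\chi_i)\beta_i\Big|\le C\int\xi(1-\chi_i)\,d\operatorname{vol}_i\longrightarrow C\int_V\xi(1-\chi)\,d\operatorname{vol}_g.$$
Hence
$$\Big|\int_V\chi\beta\Big|\le C\int_V\xi(1-\chi)\,d\operatorname{vol}_g.$$
Letting $\chi\uparrow1$ gives $\int_V\beta=0$. Summing over the sheets gives $I(\zeta)=0$.

This proves (b)$\Rightarrow$(a) and completes the proof of Theorem C. ∎

## 5. Proofs of Theorem A and Corollary D

### Proof of Theorem A

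A closed $\mathcal H^{n-1}$-null set does not disconnect a manifold. So $U$ is connected, and $(M,g_i)$ converges locally to $(U,g)$, with $\Phi_i$ the inclusion. By Theorem C, it suffices for the first assertion to verify the Stokes property.

If $M$ is nonorientable, the preimage of $U$ in the orientation cover of $M$ is connected for the same reason. That preimage is therefore $\widetilde U$, and $(*)$ lifts to it. So we may assume that $M$ is oriented.

We use Lipschitz truncation [AF], in a way familiar from the theory of weak Jacobians [IM]. Let $u=(u_1,\dots,u_n)$ be $d$-Lipschitz and supported in $B_d(p,R)$. Then $u$ is bounded, and
$$F:=|Du|_h\le C\Lambda\,\mathbf 1_{B_d(p,R)}.$$
By $(*)$, the function $\lambda(t)=\operatorname{vol}_h\{F>t\}$ is $o(t^{-n})$. Since $n\ge2$, $F$ is integrable, and
$$\int_{\{F>t\}}F\,d\operatorname{vol}_h=t\lambda(t)+\int_t^\infty\lambda(s)\,ds=o(t^{1-n}). \tag{10}$$

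In a coordinate chart, almost every line parallel to a coordinate axis misses $S$. Hence $u\in W^{1,1}(M;\mathbb R^n)$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator of $(M,h)$. At Lebesgue points of $u$ we have the standard estimate
$$|u(x)-u(y)|\le C\,d_h(x,y)\,\big(\mathcal MF(x)+\mathcal MF(y)\big).$$
So, outside $E_t=\{\mathcal MF>2t\}$, the map $u$ agrees almost everywhere with a $Ct$-Lipschitz map $u^t:(M,h)\to\mathbb R^n$. Their derivatives also agree almost everywhere outside $E_t$.

The weak type $(1,1)$ inequality, applied to $F\mathbf 1_{\{F>t\}}$, and (10) give
$$\operatorname{vol}_h(E_t)\le\frac Ct\int_{\{F>t\}}F\,d\operatorname{vol}_h=o(t^{-n}).$$
Since $M$ is closed, $\int_Mdu^t_1\wedge\dots\wedge du^t_n=0$. Therefore
$$\Big|\int_{U\setminus E_t}du_1\wedge\dots\wedge du_n\Big|=\Big|\int_{E_t}du^t_1\wedge\dots\wedge du^t_n\Big|\le Ct^n\operatorname{vol}_h(E_t)\longrightarrow0.$$

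The form $du_1\wedge\dots\wedge du_n$ is integrable, because it is bounded with respect to $g$ and $\operatorname{vol}_gB_d(p,R)<\infty$. So its integral over $U\cap E_t$ also tends to zero. This proves (1), and with it the first assertion.

Suppose now that $\Lambda\in L^q$ with $q>n$. As above, the function $\min\{d(p,\cdot),R\}$ belongs to $W^{1,q}(M)$, with gradient bounded by $\Lambda$. By Morrey's inequality, its oscillation is at most $C\|\Lambda\|_{L^q}$, independently of $R$. So $\overline U$ is bounded. Under (H3), it is bounded by Theorem C(b).

In both cases the proper space $\overline U$ is compact. Length spaces that converge in the pointed sense to a compact space have eventually bounded diameters. They therefore converge in the unpointed sense. Convergence of total volume follows from Theorem C(b). ∎

**Remark.** If $g$ is conformal to $h$ on $U$, then $\Lambda^n\operatorname{vol}_h=\operatorname{vol}_g$. This measure is finite on $d$-bounded sets, so $(*)$ holds automatically.

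### Proof of Corollary D

Let $m=\dim_{\mathbb C}M$, and fix a Kähler form $\omega_0$. By [DP, Lemma 2.1], after scaling and subtracting a constant, there is a smooth function $\psi\le0$ on $U$ such that $\psi\to-\infty$ at $S$ and $\sqrt{-1}\,\partial\bar\partial\psi\ge-\omega_0$.

Choose a smooth convex nondecreasing function $\theta$ with $\theta=0$ on $(-\infty,-1]$ and $\theta(0)=1$. The standard cutoffs $\chi_k=\theta(\psi/k)$ have compact support in $U$, take values in $[0,1]$, and tend to $1$ pointwise. They satisfy $\sqrt{-1}\,\partial\bar\partial\chi_k\ge-(C/k)\,\omega_0$. Hence
$$
\begin{aligned}
\int_M\sqrt{-1}\,\partial\chi_k\wedge\bar\partial\chi_k\wedge\omega_i^{m-1}
&=-\int_M\chi_k\sqrt{-1}\,\partial\bar\partial\chi_k\wedge\omega_i^{m-1}\\
&\le\frac Ck\int_M\omega_0\wedge\omega_i^{m-1}\le\frac{C'}k.
\end{aligned}
$$
Letting $i\to\infty$ gives $\int_U|d\chi_k|_g^2\,d\operatorname{vol}_g\le C''/k$. By the Cauchy–Schwarz inequality, $|d\chi_k|_g\to0$ in $L^1$ on bounded sets.

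Let $n=2m$, and let $u_1,\dots,u_n$ be Lipschitz with bounded support. Since $\chi_ku_1$ has compact support,
$$\int_Ud(\chi_ku_1)\wedge du_2\wedge\dots\wedge du_n=0.$$
Letting $k\to\infty$ gives (1), so Theorem C applies. ∎

## 6. Proof of Theorem B

The construction opens a point into a slit. Slit tori appear in [La]; the feature needed here is that $S$ is a single point.

Let $M=\mathbb R^n/(10\mathbb Z)^n$ with its flat metric $h$, and let $S=\{0\}$. Write $x=(x',x_n)$, and let $\Delta=\{|x'|\le1,\ x_n=0\}$.

Choose a smooth function $a$ on $[0,\infty)$ with $a(0)=1$, $a'>0$, and $a(r)=r$ for $r\ge2$. Choose smooth functions $a_i$ with $a_i'>0$, with $a_i(r)=r$ near $0$, and with $a_i=a$ on $[1/i,\infty)$. Define
$$f(x)=\Big(\frac{a(|x|)}{|x|}\,x',\ x_n\Big),\qquad f_i(x)=\Big(\frac{a_i(|x|)}{|x|}\,x',\ x_n\Big).$$
These maps are the identity for $|x|\ge2$, so we may regard them as maps on $M$.

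**The maps are diffeomorphisms.** The map $f$ sends the sphere $|x|=r$ onto the ellipsoid
$$\frac{|y'|^2}{a(r)^2}+\frac{y_n^2}{r^2}=1.$$
For fixed $y\notin\Delta$, the left side has negative derivative in $r$. It decreases from a limit greater than $1$ at $r=0$ to $0$ at infinity. So the equation has a unique solution $r=r(y)$, which is smooth in $y$. For $y\in\Delta$ it has no solution.

Thus $f$ is a diffeomorphism from $M\setminus\{0\}$ onto $M\setminus\Delta$, with inverse $y\mapsto(ry'/a(r),\,y_n)$. In the same way, each $f_i$ is a diffeomorphism of $M$, equal to the identity near $0$.

**The hypotheses hold.** Put $g_i=f_i^*h$ and $g=f^*h$. Each $(M,g_i)$ is isometric to $(M,h)$, so it is flat and (H3) holds.

Let $W_j=M\setminus\{|x|\le1/j\}$. Then $g_i=g$ on $W_j$ for $i\ge j$, so the convergence is smooth away from $S$. The set $f_i(M\setminus W_j)$ is a solid ellipsoid inside the ball of radius $2$, with one semi-axis equal to $1/j$. Its volume is at most $2^{n-1}\alpha_n/j$. By convexity, its boundary area is at most that of the sphere of radius $2$. So (H4) and (H5) hold.

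Finally, $\Lambda=|Df|\le C/|x|$ near $0$, and $\Lambda$ is bounded elsewhere. Hence $\operatorname{vol}_h\{\Lambda>t\}=O(t^{-n})$. In particular, $\Lambda\in L^q$ for every $q<n$.

**The conclusion fails.** The Gromov–Hausdorff limit is $(M,h)$, while $(U,d)$ is isometric to $M\setminus\Delta$ with its length distance. For small $s>0$, the points $(0,\pm s)$ are at distance $2s$ in $M$, but at distance at least $2$ in $M\setminus\Delta$. So $f$ extends to a $1$-Lipschitz map $\overline U\to M$ that has dense image and is not an isometry.

If $\overline U$ were isometric to $(M,h)$, this would give a $1$-Lipschitz surjection of a compact metric space onto itself that is not an isometry. That contradicts [BBI, Theorem 1.6.15]. ∎

**Remarks.** The product of the two-dimensional example with a flat torus $T^{n-2}$ satisfies (H1) and (H3)–(H5). So (H2) cannot simply be omitted from the Lakzian–Sormani theorem in any dimension. Also, the constant sequence $g_i=h$ with $S=\Delta$ shows that $\mathcal H^{n-1}(S)=0$ cannot be weakened to $\mathcal H^{n-1}(S)<\infty$ in Theorem A.
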